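\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\title{\Large\textbf{The Fujita alternative for semilinear damped wave equations with potentials in general domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the Dirichlet problems for
\[
\pa_t^2u+\mu\pa_tu-\Delta u+Vu=b|u|^p
\qquad\text{and}\qquad
\pa_tw-\Delta w+Vw=bw^p
\]
have small global-in-time solutions for the same powers $p$. The domain is an arbitrary uniformly Lipschitz domain, $V$ is bounded, $b$ is comparable to $(1+|x|^2)^{-m/2}$ and $(N-2)p\le N$.
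We prove that they do, the threshold power included, once $\mu$ is large compared with the exponential rate at which heat is lost along the domain. This rate is always finite, and it is zero if $V$ vanishes at infinity and the domain has no long necks.
We also show that the answer is negative without a condition on $\mu$.
\end{abstract}

\tableofcontents

\section{Introduction}
Our subject is the initial-boundary value problem
\begin{equation}\label{W}
\begin{cases}
\pa_t^2u+\mu\pa_tu-\Delta u+Vu=b|u|^p,&x\in\Omega,\ t>0,\\
u=0,&x\in\pa\Omega,\ t>0,\\
(u,\pa_tu)(x,0)=(u_0,u_1)(x),&x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a domain, $\mu>0$, $p>1$, and $V\in L^\infty(\Omega)$ is real-valued. The coefficient $b$ is measurable and comparable to $\lr{x}^{-m}=(1+|x|^2)^{-m/2}$ for some $m\ge0$.
The data belong to $H_0^1\times L^2$ and vanish for $|x|>R$.
By a global-in-time solution to \eqref{W} we mean a weak solution $u\in C([0,\infty);H_0^1)\cap C^1([0,\infty);L^2)$ which vanishes for $|x|>R+t$ and satisfies $|u|^p\in L^1_{\rm loc}([0,\infty);L^2)$.
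When $(N-2)p\le N$, the absence of such a solution means that the unique local solution blows up in finite time.

We compare \eqref{W} with the parabolic problem
\begin{equation}\label{H}
\begin{cases}
\pa_tw-\Delta w+Vw=bw^p,&x\in\Omega,\ t>0,\\
w=0,&x\in\pa\Omega,\ t>0,\\
w(x,0)=w_0(x)\ge0,&x\in\Omega.
\end{cases}
\end{equation}
Let $L$ be the Dirichlet realization of $-\Delta+V$, and let $k_t(x,y)$ be the kernel of $P_t=e^{-tL}$.
A global-in-time solution to \eqref{H} is a measurable, almost everywhere finite function $w\ge0$ such that
\begin{equation}\label{mild}
w(t)=P_tw_0+\int_0^tP_{t-s}[bw(s)^p]\,ds,\quad t>0.
\end{equation}
It is nontrivial if $w_0\ne0$. If a nontrivial one exists, then so does a bounded nontrivial one (Lemma \ref{decay}).

For $\Omega=\R^N$, $V=0$ and $b=1$, Fujita \cite{F1966} discovered that the power $1+\frac2N$ separates blow-up from global existence for \eqref{H}.
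Todorova--Yordanov \cite{TY2001} and, at the threshold, Zhang \cite{Z2001} obtained the same alternative for \eqref{W}:
\begin{enumerate}
\item For $1<p\le1+\frac2N$, data with a suitable sign give no global-in-time solution;
\item For $p>1+\frac2N$ with $(N-2)p\le N$, all small data give global-in-time solutions.
\end{enumerate}
The coincidence is attributed to the diffusion phenomenon, that is, the approximation of linear damped waves by solutions of the heat equation. This approximation is valid for every nonnegative self-adjoint operator (Ikehata--Nishihara \cite{IN2003}, Chill--Haraux \cite{CH2003}), which suggests that the two critical exponents should always agree.

So far the agreement has been examined one geometry at a time.
For exterior domains we refer to Ikehata \cite{I2004}, Ogawa--Takeda \cite{OT2009} and Sobajima \cite{S2019}, and for half-spaces to Ikehata \cite{I2003} and Wakasugi \cite{W2017}.
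In cones, where the exponent of \eqref{H} is due to Levine--Meier \cite{LM1989,LM1990}, the blow-up half for \eqref{W} was proved by Ikeda--Sobajima \cite{IS2019}.
Ikeda--Taniguchi--Wakasugi \cite{ITW2024} obtained global solutions on general measure spaces from unweighted decay estimates for $P_t$. Such estimates cannot distinguish a cone from the whole space.
For \eqref{H} with $V=0$ and $b=1$, in contrast, Meier \cite{M1990} characterized the critical exponent in an arbitrary domain.

A potential brings in a second mechanism of blow-up.
Ishige--Kawakami \cite{IK2020} treated \eqref{H} in $\R^N$ for radial, quadratically decaying potentials. They found that the exponent can be $\frac2{N+2\alpha}$ when $L$ is critical and its positive harmonic function $\psi$ behaves like $|x|^\alpha$.
Miyamoto--Sobajima \cite{MS2025} settled the one-dimensional problem including the thresholds.
Developing an idea of Pinsky \cite{P1997}, they keep only a compactly supported part of the nonlinearity and use the spatial monotonicity of $w/\psi$ to show that its space-time integral is finite. This forces the linear solution to be $p$-th power integrable in time near the origin, and they exclude that by testing the linear equation against cut-offs of $\psi$.

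Here we decide whether the Fujita alternatives of \eqref{W} and \eqref{H} agree in general, without computing either exponent. Only local regularity of the boundary is required.

\begin{assumption}
The domain $\Omega$ is uniformly Lipschitz: there are $r,M>0$ such that in each ball of radius $r$ centered on $\pa\Omega$, the domain is, after a rotation, the region above the graph of an $M$-Lipschitz function. The case $\Omega=\R^N$ is allowed.
\end{assumption}

Let $d$ be the inner (geodesic) distance of $\Omega$, and put
\[
\Gamma(x,y)=\int_1^\infty t^{-\frac32}k_t(x,y)\,dt.
\]
We define $\Lambda=\Lambda(\Omega,V)$ as the infimum of those $\lambda>0$ for which
\begin{equation}\label{Lambda}
\inf\bigl\{e^{\lambda d(x,y)}\Gamma(x,y)\bigm|\dist(x,\pa\Omega)\ge r,\ \dist(y,\pa\Omega)\ge r\bigr\}>0\quad\text{for all }r>0.
\end{equation}

\begin{remark}\label{necks}
Say that $\Omega$ \emph{has no long necks} if there is $C_0$ with the following property. For each $R\ge1$ there is $C_R$ such that any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C_0d(x,y)+C_R$ which, apart from at most $C_R$ subarcs of length at most $C_R$, keeps distance at least $R$ from $\pa\Omega\cup\{0\}$.
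Examples are $\R^N$, exterior domains, Lipschitz cones, regions above Lipschitz graphs and paraboloids.
By Lemma \ref{rate}, $\Lambda$ is always finite, and $\Lambda=0$ if $\Omega$ has no long necks and $\max\{V,0\}$ vanishes at infinity.
\end{remark}

Our main theorem reads as follows. We write $p'=\frac p{p-1}$ and $C_*=2\cdot10^5$; this value is not optimized.

\begin{theorem}\label{main}
Under the Assumption, we have:
\begin{enumerate}
\item If \eqref{H} has no nontrivial global-in-time solution, then \eqref{W} has no global-in-time solution for any $\mu>0$ and any nonzero data with
\begin{equation}\label{sign}
u_0\ge0,\qquad \mu u_0+2u_1\ge0;
\end{equation}
\item If \eqref{H} has a nontrivial global-in-time solution, $(N-2)p\le N$ and
\begin{equation}\label{damping}
\mu>C_*(p')^2\Lambda,
\end{equation}
then for each $R>0$ there is $\ep>0$ such that \eqref{W} has a global-in-time solution for all data vanishing for $|x|>R$ with $\|u_0\|_{H^1}+\|u_1\|_{L^2}\le\ep$.
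\end{enumerate}
\end{theorem}

Both statements concern a fixed $p$, so they also transfer the behavior at the critical power. If $\Lambda=0$, then \eqref{damping} holds for all $\mu>0$. In general some condition of this kind is necessary.

\begin{theorem}\label{counter}
Let $N\ge2$, $1<p<1+\frac2N$, $V=0$, $b=1$ and $\mu=1$. There exist a uniformly Lipschitz domain $\Omega$, a function $0\le f\in C_0^\infty(\Omega)$ and numbers $\ep_k\downarrow0$ such that \eqref{H} has a nontrivial global-in-time solution, whereas \eqref{W} with data $(0,\ep_kf)$ has no global-in-time solution for any $k$.
\end{theorem}

\begin{remark}
By Theorem \ref{main} \textbf{(ii)}, small data global existence holds for the same $\Omega$ and $p$ when $\mu$ is large. Thus it can depend on the size of a constant damping coefficient.
\end{remark}

Theorem \ref{main} turns parabolic results into hyperbolic ones. For instance, let $V=0$, $b=1$ and let $\Omega$ be a cone over a smooth spherical domain, with positive harmonic function homogeneous of degree $\gamma>0$. Then \cite{LM1989,LM1990} yield the critical exponent $1+\frac2{N+\gamma}$ for \eqref{W} in every dimension.
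For potentials we obtain the next result, which needs neither radial symmetry nor a limit of $|x|^2V$.

\begin{theorem}\label{potential}
Let $\Omega=\R^N$, $N\ge2$, $\mu>0$ and $|V|\le C\lr x^{-2}$. Suppose that $\Delta\psi=V\psi$ has a solution comparable to $\lr x^\alpha$, and set
\[
p_*=\begin{cases}
\max\left\{1+\frac{[2-m]_+}{N+\alpha},\frac2{N+2\alpha}\right\},&\text{if }\alpha>-\frac N2,\\
\infty,&\text{if }\alpha\le-\frac N2.
\end{cases}
\]
\begin{enumerate}
\item If $1<p\le p_*$, then \eqref{W} has no global-in-time solution for nonzero data satisfying \eqref{sign};
\item If $p>p_*$ and $(N-2)p\le N$, then the conclusion of Theorem \ref{main} \textbf{\textup{(ii)}} holds.
\end{enumerate}
\end{theorem}

Let us outline the proofs, beginning with existence.
The first step is the localization argument of \cite{MS2025}. We replace monotonicity in space by the monotonicity in time of $(P_t\varphi,\varphi)_{L^2}$, so that the argument works for every $\Omega$ and $V$. We then use it in the contrapositive direction: the mere existence of a global-in-time solution to \eqref{H} forces a power decay, even if $L$ is critical.
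The second step bounds the damped wave propagator by a time average of the heat kernel, up to an error containing a power of $\Gamma$ slightly below one. Time averages of solutions to \eqref{H} are supersolutions by convexity, so the main term costs nothing, even at the critical power. The error is absorbed by the decay from the first step.

For nonexistence we average $u$ in time against a Gaussian with drift. This is a variant of the classical transmutation of waves into heat (see Kannai \cite{K1977}), and Jensen's inequality makes the average a supersolution to \eqref{H}.
Theorem \ref{counter} rests on the fact that a thin tube attenuates heat at a rate inversely proportional to its width, while it attenuates fast oscillations at a rate independent of the width. Table \ref{table} lists the ingredients.

\begin{table}[htbp]
\centering
\begin{tabular}{|c||l|}\hline
Result&Ingredients\\ \hline\hline
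Theorem \ref{main} (ii)&Localized nonlinearity \& Averaged heat kernel bound\\ \hline
Theorem \ref{main} (i)&Transmutation \& Jensen's inequality\\ \hline
Theorem \ref{counter}&Transmission through thin tubes \& Transmutation\\ \hline
Theorem \ref{potential}&Theorem \ref{main} \& Test functions built from $\psi$\\ \hline
\end{tabular}
\caption{Ingredients of the proofs}\label{table}
\end{table}

The letters $C$ and $c$ stand for positive constants whose values may change, and $(f,g)=\int_\Omega fg\,dx$.
Section \ref{s2} contains the tools. Sections \ref{s3} and \ref{s4} prove the existence and nonexistence parts of Theorem \ref{main}. Theorems \ref{counter} and \ref{potential} are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}
\subsection{Local Harnack inequality and the rate $\Lambda$}
The Assumption is used through the following standard estimate.

\begin{lemma}\label{Harnack}
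For $r\in(0,1]$ and $D>0$ there is $C$ such that
\[
k_t(x,y)\le Ck_{t+\tau}(x,z)
\]
whenever $t\ge r$, $1\le\tau\le2$, $x,y,z\in\Omega$, $d(y,z)\le D$ and $\dist(z,\pa\Omega)\ge r$.
\end{lemma}

\begin{proof}
Let $V=0$ first. Then $(y,t)\mapsto k_t(x,y)$ is positive, caloric and zero on the lateral boundary. Fix a small $s>0$. If $\dist(y,\pa\Omega)<s$, the Carleson estimate in Lipschitz cylinders (Salsa \cite{S1981}) bounds the value of such a function at $(y,t)$ by a constant times its value at $(y',t+Cs^2)$, where $d(y,y')\le Cs$ and $\dist(y',\pa\Omega)\ge s$. Otherwise put $y'=y$. By the Assumption, $y'$ and $z$ are joined by a chain of boundedly many interior balls with radii bounded below, and the interior Harnack inequality finishes this case.
For general $V$, the kernel differs from the previous one by a factor between $e^{-t\|V\|_\infty}$ and $e^{t\|V\|_\infty}$. This gives the case $t=r$, and the semigroup law gives $t>r$.
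\end{proof}

\begin{lemma}\label{rate}
One has $\Lambda<\infty$. If $\Omega$ has no long necks and $\max\{V,0\}$ vanishes at infinity, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Replacing $V$ by $\max\{V,0\}$ decreases $k_t$, so let $V\ge0$. Take $x,y$ as in \eqref{Lambda} and write $d=d(x,y)$. We have $k_1(x,x)\ge c$. Applying Lemma \ref{Harnack} at most $C(1+d)$ times, we get $k_t(x,y)\ge ce^{-Cd}$ on a unit time interval contained in $[1,C(1+d)]$. The intermediate points can be taken at a fixed distance from $\pa\Omega$, so the constant in the exponent does not depend on $r$. Hence $\Lambda<\infty$.

For the second claim, fix $s\ge1$ and take $R\ge s$ so large that $V\le s^{-2}$ on $B(z,s)\cap\Omega$ for $|z|\ge R$. We follow the curve of Remark \ref{necks}. The exceptional subarcs together cost a constant factor, by Lemma \ref{Harnack}. On the remaining part we use the interior Harnack inequality with steps of length at most $s/4$ and duration $s^2$, whose constant $C_1$ depends only on $N$. Thus $k_t(x,y)\ge cC_1^{-4C_0d/s}$ on a unit time interval contained in $[1,C(1+d)]$. It follows that $\Lambda\le4C_0s^{-1}\log C_1$, and $s$ is arbitrary.
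\end{proof}

By Lemma \ref{Harnack} with $y=z$, the lower limit $1$ in the definition of $\Gamma$ may be replaced by any positive number without changing $\Lambda$.
Consequently, passing to $u(x/\mu,t/\mu)$ and $w(x/\mu,t/\mu^2)$ replaces $(\mu,\Lambda)$ by $(1,\Lambda/\mu)$ and preserves our hypotheses. Multiplying the unknowns by a constant as well, we assume from now on that
\[
\mu=1,\qquad b\le1.
\]

Fix a small $r_0>0$ and a maximal $2r_0$-separated subset $\{x_i\}$ of $\{x\in\Omega\mid\dist(x,\pa\Omega)\ge2r_0\}$. The balls $B_i=B(x_i,r_0)$ are disjoint. By the Assumption, $\Omega$ can be partitioned into Borel sets $Q_i\supset B_i$ of uniformly bounded $d$-diameter. Moreover,
\begin{equation}\label{count}
\#\{j\mid d(x_i,x_j)\le s\}\le C(1+s)^N.
\end{equation}

\subsection{Localized nonlinearity and decaying solutions to \eqref{H}}
We often use the following consequence of monotone iteration. Suppose that, for a given $w_0$, every bounded time interval carries an almost everywhere finite supersolution, that is, a nonnegative function satisfying \eqref{mild} with ``$\ge$''. Then \eqref{H} has a global-in-time solution with datum $w_0$.
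We also note that, by Tonelli's theorem, \eqref{mild} may be restarted at any time.

The first lemma is Kaplan's eigenfunction argument \cite{K1963}.

\begin{lemma}\label{Kaplan}
Let $U\subset\Omega$ be a bounded smooth domain and $(\lambda_U,\varphi_U)$ its first Dirichlet eigenpair, where $\int\varphi_U\,dx=1$ and $\varphi_U=0$ outside $U$. Every global-in-time solution to \eqref{H} satisfies
\[
\Bigl(\inf_Ub\Bigr)(w(s),\varphi_U)^{p-1}\le\lambda_U+\|V\|_\infty,\quad s\ge0.
\]
\end{lemma}

\begin{proof}
Put $y(t)=(w(t),\varphi_U)$, $\lambda=\lambda_U+\|V\|_\infty$ and $\beta=\inf_Ub$.
By Hopf's lemma, $k_\tau(x,\cdot)\ge c(x,\tau)\varphi_U$ for $x\in U$ and $\tau>0$, so $y(t)$ is finite for all $t$.
Since $P_\tau\varphi_U\ge e^{-\lambda\tau}\varphi_U$, Jensen's inequality gives
\[
y(t)\ge Y(t):=e^{-\lambda(t-s)}y(s)+\beta\int_s^te^{-\lambda(t-\sigma)}y(\sigma)^p\,d\sigma.
\]
Thus $Y'\ge-\lambda Y+\beta Y^p$ on $(s,\infty)$, which is possible only if $\beta Y(s)^{p-1}\le\lambda$.
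\end{proof}

We write $\varphi_i=\varphi_{B_i}$. We also fix one of the balls, call it $B$, and set
\[
\varphi=\varphi_B,\qquad\rho(t)=(P_t\varphi,\varphi).
\]
The next lemma is our form of the localization argument of \cite{P1997} and \cite[Section 4]{MS2025}. It uses the nonlinearity on $B$ only.

\begin{lemma}\label{return}
If \eqref{H} has a nontrivial global-in-time solution, then $L\ge0$ and $\rho\in L^p(0,\infty)$. Moreover,
\begin{equation}\label{lindecay}
P_t\varphi(x)\le C(1+t)^{-\frac1{2p}},\qquad\lr xP_t\varphi(x)\le C(1+t).
\end{equation}
\end{lemma}

\begin{proof}
After a time shift, $w_0\ge a\varphi$ with $a>0$. Then $a\rho(t)\le y(t):=(w(t),\varphi)$, so $\rho$ is bounded by Lemma \ref{Kaplan}.
Any $f\in C_0^\infty(\Omega)$ satisfies $|f|\le CP_1\varphi$, hence $(P_tf,f)$ is bounded in $t$. By the spectral theorem, $L\ge0$ and $\rho$ is nonincreasing.

We claim that $P_\tau\varphi\ge c\rho(\tau)\varphi$ for all $\tau\ge0$. This is clear for $\tau\le1$. For $\tau\ge1$ and $x\in B$, the bound $k_1\ge c$ on $B\times B$ gives $P_\tau\varphi(x)\ge c\rho(\tau-1)\ge c\rho(\tau)$.
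Now test \eqref{mild} against $\varphi$. The claim, Jensen's inequality and $\rho(t-s)\ge\rho(t)$ yield
\[
y(t)\ge c\rho(t)Y(t),\qquad Y(t):=1+\int_0^ty(s)^p\,ds.
\]
Therefore $\rho^p\le CY^{-p}Y'$, and the right-hand side is integrable.

By monotonicity, $\|P_t\varphi\|_{L^2}^2=\rho(2t)\le C(1+t)^{-1/p}$. Since $P_1$ maps $L^2$ to $L^\infty$, the first bound in \eqref{lindecay} follows. It implies the second one for $|x|\le C_1(1+t)$. If $C_1$ is large, the estimate $k_t(x,y)\le e^{t\|V\|_\infty}(4\pi t)^{-N/2}e^{-|x-y|^2/4t}$ gives $P_t\varphi(x)\le Ce^{-|x|}$ for the other $x$.
\end{proof}

\begin{lemma}\label{decay}
If \eqref{H} has a nontrivial global-in-time solution, then it has one which is continuous and positive for $t>0$ and is bounded by $(1+t)^{-\frac1{4p}}$.
\end{lemma}

\begin{proof}
Let $w$ be a solution with $w_0\ge a\varphi$, and put $v=aP_t\varphi$. For measurable $q\ge0$, let $z_q$ be the minimal nonnegative solution of $z(t)=v(t)+\int_0^tP_{t-s}[q(s)z(s)]\,ds$. The Feynman--Kac formula reads
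\[
z_q(x,t)=\mathbb E_x\Bigl[\Xi\,\exp\int_0^tq(X_s,t-s)\,ds\Bigr],
\]
where $X$ is the Brownian motion generated by $\Delta$ and $\Xi\ge0$ does not depend on $q$. So $z_q$ is monotone in $q$, and H\"older's inequality gives $z_{\vartheta q}\le v^{1-\vartheta}z_q^\vartheta$ for $0<\vartheta<1$. We take $q=bw^{p-1}$, for which $z_q\le w$.

Let $\ep^{p-1}\le\vartheta$. Let $\tilde w$ be the solution with datum $\ep a\varphi$ of the problem in which $bw^p$ is replaced by the globally Lipschitz term $b\min\{w,1\}^{p-1}w$. Monotone iteration gives $\tilde w\le\ep w$. Hence $\tilde w=\ep z_{\tilde q}$ with $\tilde q=b\min\{\tilde w,1\}^{p-1}\le\min\{1,\vartheta q\}$, and so
\[
\tilde w\le\ep v^{1-\vartheta}w^\vartheta,\qquad P_\tau\tilde w(t)\le\tilde w(t+\tau)\le e^\tau P_\tau\tilde w(t).
\]
For $t\ge1$, $y\in Q_j$ and $z\in B_j$, Lemma \ref{Harnack} now gives
\[
\tilde w(y,t)\le eP_1[\tilde w(t-1)](y)\le CP_2[\tilde w(t-1)](z)\le C\tilde w(z,t+1).
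\]
Integrate against $\varphi_j(z)$ and put $\vartheta'=\frac{m\vartheta}{p-1}$. Jensen's inequality, Lemma \ref{Kaplan} and \eqref{lindecay} show that
\[
\tilde w(y,t)\le C\ep\lr{x_j}^{\vartheta'}\sup_{B_j}v(t+1)^{1-\vartheta}\le C\ep(1+t)^{\vartheta'-\frac{1-\vartheta-\vartheta'}{2p}}\le C\ep(1+t)^{-\frac1{4p}},
\]
if $\vartheta$ is fixed small enough. For $t\le1$ we have $\tilde w\le C\ep$. The constants do not depend on $\ep$. Hence, for small $\ep$, $\tilde w$ obeys the stated bound, the truncation is inactive, and $\tilde w$ solves \eqref{H}. Positivity follows from $\tilde w\ge\ep v$, and continuity from boundedness.
\end{proof}

\subsection{Approximation of the damped wave propagator}
Suppose that $L\ge0$. Let $S(t)f$ be the solution of $\pa_t^2u+\pa_tu+Lu=0$ with data $(0,f)$. It propagates with speed at most one with respect to $d$ (see e.g.\ \cite{S2004}). We have $S(t)=\mathsf s(t,L)$, where
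\[
\mathsf s(t,\nu)=\frac{e^{-t\lambda_-}-e^{-t\lambda_+}}{\sqrt{1-4\nu}},\qquad\lambda_\pm=\frac{1\pm\sqrt{1-4\nu}}2.
\]
Note that $\lambda_-=\nu+\lambda_-^2$, and that $\re\lambda_\pm\ge\lambda_-(\frac18)>\frac18$ for $\nu\ge\frac18$. This gives
\begin{equation}\label{symbol}
(1+\nu)^{\frac12}|\mathsf s(t,\nu)|\le Ce^{-t\min\{\nu,\frac18\}},\quad t,\nu\ge0.
\end{equation}
We approximate $S(t)$ by the heat semigroup at finitely many times near $t$.

\begin{lemma}\label{approx}
Let $h\ge16$, $n\in\mathbb N$ and $nh\le t/2$, and put $E=e^{16t/h^2}$. There are numbers $c_l$, $|l|\le n$, such that $\sum_l|c_l|\le2(n+1)E$ and
\[
\Bigl\|S(t)-\sum_{|l|\le n}c_lP_{t+lh}\Bigr\|_{L^2\to H^1}\le CE\Bigl\{\Bigl(\frac{2nh}{et}\Bigr)^n+te^{-\frac t{12h}}\Bigr\}.
\]
If $h^2\ge t$, then also $\sum_{l\ne0}|c_l|\le Cnt/h^2$. The constants $C$ do not depend on $t$, $h$ or $n$.
\end{lemma}

\begin{proof}
The function $M(\nu)=e^{-t\lambda_-^2}/\sqrt{1-4\nu}$ is holomorphic for $|\nu|\le\frac18$, and there $|\lambda_-|\le2|\nu|$. For complex $|\zeta|<1$ we have $|\arsinh\zeta|\le\arcsin|\zeta|<2$. Hence
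\[
M(h^{-1}\arsinh\zeta)=\sum_{l\ge0}a_l\zeta^l
\]
is bounded by $2E$ in the unit disc, and Cauchy's estimate gives $|a_l|\le2E$. If $h^2\ge t$, this function differs from $1$ by at most $C(th^{-2}+h^{-1})\le Cth^{-2}$, so $|a_l|\le Cth^{-2}$ for $l\ge1$.

Define $c_l$ by
\[
\Pi(\nu):=e^{-t\nu}\sum_{l=0}^na_l\sinh^l(h\nu)=\sum_{|l|\le n}c_le^{-(t+lh)\nu}.
\]
When $\sinh^l$ is expanded into exponentials, the absolute values of the coefficients add up to one. This proves both bounds on the $c_l$.

Since $D((1+L)^{1/2})=H_0^1$, it remains to estimate $(1+\nu)^{1/2}|\mathsf s(t,\nu)-\Pi(\nu)|$ for $\nu\ge0$.
If $h\nu\le\frac13$, then $\mathsf s=e^{-t\nu}M(\nu)+O(e^{-t/2})$ and $\sinh(h\nu)\le\min\{\frac12,2h\nu\}$. Hence
\[
|\mathsf s-\Pi|\le2Ee^{-t\nu}(2h\nu)^n+Ce^{-\frac t2}\le2E\Bigl(\frac{2nh}{et}\Bigr)^n+Ce^{-\frac t2}.
\]
If $h\nu\ge\frac13$, then \eqref{symbol} gives $(1+\nu)^{1/2}|\mathsf s|\le Ce^{-t/3h}$. Since $t+lh\ge t/2$, we also have
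\[
(1+\nu)^{\frac12}|\Pi|\le2(n+1)E(1+\nu)^{\frac12}e^{-\frac{t\nu}2}\le2tEe^{-\frac t{12h}}.\qedhere
\]
\end{proof}

\section{Existence of global-in-time solutions}\label{s3}
Throughout this section the hypotheses of Theorem \ref{main} \textbf{(ii)} are in force. Thus $L\ge0$ by Lemma \ref{return}, $H_0^1\subset L^{2p}$, and
\[
\Lambda<\gamma:=10^{-4}\theta,\qquad\text{where }\theta:=\frac1{16(p')^2}.
\]
We average in time with the probability density $\kappa(t)=\frac14(1+|t|)^{-3/2}$ on $\R$, which satisfies
\begin{equation}\label{kappa}
\kappa*\kappa\le C\kappa,\qquad\kappa(s)\le(1+|t-s|)^{\frac32}\kappa(t).
\end{equation}
Put $k_{ij}(t)=\sup_{Q_i\times Q_j}k_t$ for $t\ge1$ and $k_{ij}(t)=0$ for $t<1$. Further, let
\[
K_{ij}=\kappa*k_{ij},\qquad\Gamma_{ij}=K_{ij}(0),\qquad S_{ij}(t)=\|\mathbf 1_{Q_i}S(t)\mathbf 1_{Q_j}\|_{L^2\to L^{2p}}.
\]
All these quantities are uniformly bounded, because $L\ge0$. Lemma \ref{Harnack} gives $k_{ij}(t)\le C\int_{t+1}^{t+2}k_{ij}$, whence
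\begin{equation}\label{kK}
k_{ij}(t)\le CK_{ij}(t)\le C(1+t)^{\frac32}\Gamma_{ij},\quad t\ge0.
\end{equation}
Applied in both variables, it also gives
\begin{equation}\label{kk}
k_{ij}(t)\le Ck_{t+2}(x,z),\quad x\in B_i,\ z\in B_j,\ t\ge1.
\end{equation}
We begin with the linear estimate.

\begin{lemma}\label{kernel}
One has $S_{ij}(t)=0$ unless $d(x_i,x_j)\le t+C$, and
\[
S_{ij}(t)\le CK_{ij}(t)+C(1+t)^{-N-4}\Gamma_{ij}^{1-2\theta},\quad t\ge0.
\]
\end{lemma}

\begin{proof}
The first assertion is the finite speed of propagation. So let $d(x_i,x_j)\le t+C$. Since $\Lambda<\gamma$, we then have
\begin{equation}\label{lowerG}
\Gamma_{ij}\ge c\,\Gamma(x_i,x_j)\ge ce^{-\gamma t}.
\end{equation}
We apply Lemma \ref{approx} with two choices of parameters. Each time we use $\|\mathbf 1_{Q_i}P_\tau\mathbf 1_{Q_j}\|_{L^2\to L^{2p}}\le Ck_{ij}(\tau)$ for $\tau\ge1$.

First, fix $n$, let $t$ be large and take $t^{4/5}\le h\le2t^{4/5}$. Then
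\[
S_{ij}(t)\le Ck_{ij}(t)+Ct^{-\frac35}\sum_{0<|l|\le n}k_{ij}(t+lh)+Ct^{-\frac n5}.
\]
For $l\neq0$, the mean value of $k_{ij}(t+lh)$ over these $h$ is at most
\[
t^{-\frac45}\int_{|\sigma|\le2nt^{4/5}}k_{ij}(t+\sigma)\,d\sigma\le Ct^{\frac25}K_{ij}(t).
\]
In view of \eqref{kK} and the boundedness of $S_{ij}$, we obtain
\begin{equation}\label{first}
S_{ij}(t)\le C_nK_{ij}(t)+C_n(1+t)^{-\frac n5},\quad t\ge0.
\end{equation}

Second, we show that
\begin{equation}\label{second}
S_{ij}(t)\le C(1+t)^3\Gamma_{ij}^{1-\theta}.
\end{equation}
Put $\ell=\min\{\log(1/\Gamma_{ij}),\gamma t\}$. By \eqref{lowerG}, $\Gamma_{ij}\le e^{-\ell}\le C\Gamma_{ij}$. If $\ell<1$, then $\Gamma_{ij}\ge c$ and \eqref{second} is trivial.
Otherwise take $h=t/(24\ell)\ge16$ and $n=\lceil2\ell\rceil$. Then $nh\le t/8$ and $E=\exp(9216\ell^2/t)\le e^{\theta\ell}$. Lemma \ref{approx} and \eqref{kK} give
\[
S_{ij}(t)\le Ct^{\frac52}e^{\theta\ell}\Gamma_{ij}+Cte^{\theta\ell-2\ell},
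\]
which implies \eqref{second}.

By \eqref{first} and \eqref{second},
\[
\begin{split}
S_{ij}(t)-C_nK_{ij}(t)&\le C\min\{(1+t)^{-\frac n5},(1+t)^3\Gamma_{ij}^{1-\theta}\}\\
&\le C(1+t)^{3-\frac{n\theta}5}\Gamma_{ij}^{(1-\theta)^2}.
\end{split}
\]
As $\Gamma_{ij}\le C$, it suffices to take $n\ge5(N+7)/\theta$.
\end{proof}

The weights for the nonlinear problem come from \eqref{H}. Let $w$ be the solution of Lemma \ref{decay}. Put $w_i(t)=\inf_{B_i}w(t)$ for $t>0$ and $w_i(t)=0$ for $t\le0$, and define
\[
W_i=\kappa*w_i,\qquad b_i=\sup_{Q_i}b.
\]

\begin{lemma}\label{weights}
The functions $W_i$ are positive and continuous. For all $i$ and all $s,t\in\R$,
\begin{gather}
W_i(t)\le C(1+|t|)^{-\frac1{4p}},\qquad W_i(s)\le(1+|t-s|)^{\frac32}W_i(t),\label{W1}\\
\sum_jK_{ij}(t-s)W_j(s)\le CW_i(t),\label{W2}\\
\sum_j\bigl(K_{ij}*(b_jW_j^p)\bigr)(t)\le CW_i(t).\label{W3}
\end{gather}
\end{lemma}

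\begin{proof}
Positivity and continuity are clear, and \eqref{W1} follows from Lemma \ref{decay} and \eqref{kappa}.
Let $x\in B_i$, $s>0$ and $\tau\ge1$. The balls $B_j$ are disjoint and have equal volume, so \eqref{kk} gives
\[
\sum_jk_{ij}(\tau)w_j(s)\le CP_{\tau+2}[w(s)](x),\qquad
\sum_jk_{ij}(\tau)b_jw_j(s)^p\le CP_{\tau+2}[bw(s)^p](x).
\]
Using \eqref{mild} and taking the infimum over $x$, we get for all real $s,\tau,t$
\[
\sum_jk_{ij}(\tau)w_j(s)\le Cw_i(s+\tau+2),\qquad\sum_j\bigl(k_{ij}*(b_jw_j^p)\bigr)(t)\le Cw_i(t+2).
\]
Convolve the first inequality with $\kappa$ in $\tau$ and in $s$. Convolve the second with $\kappa*\kappa$, and recall that $W_j^p\le\kappa*w_j^p$ by Jensen's inequality. We find that the left-hand sides of \eqref{W2} and \eqref{W3} are at most $C(\kappa*\kappa*w_i)(t+2)$. By \eqref{kappa}, this is at most $CW_i(t)$.
\end{proof}

To accommodate the second term in Lemma \ref{kernel}, we enlarge the weight to
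\[
\Theta_i(t)=W_i(t)+(1+t)^{-2}W_i(t)^{\frac1p},\quad t\ge0.
\]

\begin{lemma}\label{Duhamel}
For all $i$ and $t\ge0$,
\[
\sum_j\int_0^tS_{ij}(t-s)b_j\Theta_j(s)^p\,ds\le C\Theta_i(t).
\]
\end{lemma}

\begin{proof}
We have $b_j\Theta_j(s)^p\le Cb_jW_j(s)^p+C(1+s)^{-2}W_j(s)$. Hence, by \eqref{W3} and \eqref{W2}, the term $K_{ij}$ of Lemma \ref{kernel} contributes at most $CW_i(t)$.

For the other term, write $\tau=t-s$. By \eqref{W1},
\[
b_j\Theta_j(s)^p\le C(1+s)^{-\frac1{4p'}}W_j(s)\le C(1+\tau)^{\frac14}(1+t)^{-\frac1{4p'}}W_j(s)^{1-2\theta}.
\]
From \eqref{W2} at equal times and \eqref{W1} we get $\Gamma_{ij}W_j(s)\le CW_i(s)\le C(1+\tau)^{3/2}W_i(t)$.
By \eqref{count}, at most $C(1+\tau)^N$ indices $j$ have $S_{ij}(\tau)\ne0$. So the second term of Lemma \ref{kernel} contributes at most
\[
C(1+t)^{-\frac1{4p'}}W_i(t)^{1-2\theta}\int_0^\infty(1+\tau)^{-\frac94}\,d\tau.
\]
Finally, with $\sigma=\frac1{8p'}$, our choice of $\theta$ gives
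\[
(1+t)^{-\frac1{4p'}}W_i^{1-2\theta}=W_i^{1-\sigma}\bigl((1+t)^{-2}W_i^{\frac1p}\bigr)^\sigma\le\Theta_i.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{main} (ii)}}]
Let $X$ be the Banach space of measurable functions on $\Omega\times(0,\infty)$ which vanish for $|x|>R+t$ and satisfy
\[
\|u\|_X=\sup_i\operatorname*{ess\,sup}_{t>0}\frac{\|u(t)\|_{L^{2p}(Q_i)}}{\Theta_i(t)}<\infty.
\]
Write $\mathcal SF(t)=\int_0^tS(t-s)F(s)\,ds$. If $F$ vanishes for $|x|>R+t$ and $\|F(s)\|_{L^2(Q_j)}\le b_j\Theta_j(s)^p$ for all $j$ and almost all $s$, then Lemma \ref{Duhamel} gives $\|\mathcal SF\|_X\le C$. By H\"older's inequality on each $Q_j$, it follows that
\[
\|\mathcal S(b|u|^p-b|v|^p)\|_X\le C(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X.
\]
Let $u_{\rm L}$ be the linear solution with data $(u_0,u_1)$. Let $\chi(t)$ be smooth, equal to $1$ near $0$ and to $0$ for $t\ge1$. Then
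\[
u_{\rm L}=\chi u_{\rm L}-\mathcal S\bigl[(\chi''+\chi')u_{\rm L}+2\chi'\pa_tu_{\rm L}\bigr].
\]
For $t\le1$ the support of $u_{\rm L}$ meets only finitely many $Q_j$, and for these $j$ both $\Theta_j$ and $b_j$ are bounded below. Hence the energy estimate gives $\|u_{\rm L}\|_X\le C_R\ep$.

Thus, for small $\ep$, the map $u\mapsto u_{\rm L}+\mathcal S(b|u|^p)$ is a contraction of a small ball of $X$. Its fixed point has $|u|^p\in L^\infty_{\rm loc}([0,\infty);L^2)$, and is therefore a global-in-time solution to \eqref{W}.
\end{proof}

\section{Nonexistence of global-in-time solutions}\label{s4}
Here $p>1$ is arbitrary and no sign of $L$ is assumed. We use the kernel
\[
H(t,s)=(4\pi t)^{-\frac12}\exp\Bigl(-\frac{(s-t)^2}{4t}\Bigr),
\]
which satisfies
\[
\pa_tH=\pa_s^2H-\pa_sH,\qquad\pa_sH(t,0)=\tfrac12H(t,0),\qquad\int_\R H(t,s)\,ds=1.
\]
From now on, $\chi$ is a smooth nonincreasing function with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$.
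The following lemma is stated in the quantitative form needed in Section \ref{s5}.

\begin{lemma}\label{transmutation}
Let $u$ be a global-in-time solution to \eqref{W} whose data satisfy \eqref{sign}. For $t_0>0$ put
\[
g=P_{t_0}u_0+\int_0^{t_0}P_{t_0-t}\Bigl[H(t,0)\Bigl(u_1+\frac{u_0}2\Bigr)+b\int_0^{t_0}H(t,s)|u(s)|^p\,ds\Bigr]dt.
\]
Then \eqref{H} has a global-in-time solution with $w_0=3^{-1-p'}g$.
\end{lemma}

\begin{proof}
Fix $t_1>t_0$ and let $T\ge4t_1+1$. Define
\[
Z(t,s)=H(t,s)\chi(s/T)^{2p'},\quad v(t)=\int_0^\infty Z(t,s)u(s)\,ds,\quad F(t)=b\int_0^\infty Z(t,s)|u(s)|^p\,ds.
\]
Then $v\in C^1((0,\infty);H_0^1)$ and $v(t)\to u_0/2$ in $L^2$ as $t\downarrow0$. By Jensen's inequality, $F\ge b|v|^p$. Integration by parts in $s$ yields
\begin{equation}\label{transformed}
\pa_tv+Lv=F+H(t,0)\Bigl(u_1+\frac{u_0}2\Bigr)+\int_0^\infty\mathcal E(t,s)u(s)\,ds,
\end{equation}
where $\mathcal E=\pa_tZ-\pa_s^2Z+\pa_sZ$. Each term of $\mathcal E$ contains a derivative of the cut-off, so
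\[
|\mathcal E|\le C(1+T/t)H\chi(s/T)^{2p'/p}\mathbf 1_{\{T/2\le s\le T\}}.
\]
The right-hand side of \eqref{transformed} lies in $L^1(0,t_1;L^2)$, so Duhamel's formula applies to $v$.
Young's inequality and the support property of $u$ give $\int|\mathcal Eu|\,ds\le\frac13F+e_T$, where
\[
e_T(x,t)=C\lr x^{\frac m{p-1}}\mathbf 1_{\{|x|\le R+T\}}(1+T/t)^{p'}\int_{T/2}^TH(t,s)\,ds.
\]
For $t\le t_1$ and $s\ge T/2$ we have $H\le(4\pi t)^{-1/2}e^{-T^2/64t}$. Hence $e_T\to0$ uniformly on $\Omega\times(0,t_1)$ as $T\to\infty$.

Let $z$ solve $\pa_tz+Lz=z+e_T$ with $z(0)=0$, and fix $T$ so large that $0\le z\le1$ on $(0,t_1)$. Then $z\ge bz^p$. Therefore $\overline w=v+z$ satisfies
\[
\pa_t\overline w+L\overline w\ge3^{-p}b|\overline w|^p+\frac13F+H(t,0)\Bigl(u_1+\frac{u_0}2\Bigr)\quad\text{on }(0,t_1).
\]
By \eqref{sign} and Duhamel's formula, $\overline w\ge0$ and $\overline w(t_0)\ge g/3$.
Thus $3^{-p'}\overline w(t_0+\cdot)$ is a supersolution to \eqref{H} on $(0,t_1-t_0)$ for the datum $3^{-1-p'}g$. This datum does not depend on $t_1$, and $t_1$ is arbitrary.
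\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{main} (i)}}]
For nonzero data with \eqref{sign}, the function $g$ in Lemma \ref{transmutation} is nonzero. A global-in-time solution to \eqref{W} would therefore produce a nontrivial one to \eqref{H}.
\end{proof}

\section{A domain with long necks}\label{s5}
We now take $N\ge2$, $1<p<1+\frac2N$, $V=0$ and $b=1$. Choose $D\ge1$ and then $\delta\in(0,1)$ such that
\begin{equation}\label{Ddelta}
D\Bigl(\frac2{p-1}-N\Bigr)>D_0:=1+3p+4p',\qquad16D\delta<p-1.
\end{equation}
Writing $x=(x_1,x')$, we thread spherical shells on a thin half-infinite tube:
\[
\Omega=\mathcal T\cup\bigcup_{k\ge1}A_k,\qquad\mathcal T=\{x_1>0,\ |x'|<\delta\},\qquad A_k=\{r_k<|x|<R_k\}.
\]
Here $R_0=1$, $R_k=e^{Dr_k}$, and the radii $r_k\ge2R_{k-1}+10$ will be chosen inductively. The tube meets the spheres almost orthogonally, so $\Omega$ is uniformly Lipschitz.
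The $k$-th neck $\mathcal T\cap\{R_{k-1}<x_1<r_k-1\}$ has length at least $r_k/2$, and its lateral boundary lies in $\pa\Omega$.
We fix $0\le f\in C_0^\infty(\mathcal T\cap\{x_1<1\})$ with $\|f\|_{L^2}=1$.

\begin{lemma}\label{heatneck}
For every such choice of the radii, \eqref{H} has a nontrivial global-in-time solution.
\end{lemma}

\begin{proof}
Start the Brownian motion in the support of $f$ and kill it on $\pa\Omega$. To cross the $k$-th neck, it must reach the middle section $\{x_1=a\}$ and then leave the neck through one of its ends. Comparison with the harmonic function $\cosh\frac{x_1-a}\delta\cos\frac{x_2}\delta$ shows that this has probability at most $4e^{-r_k/4\delta}$.
Until the crossing, the path stays in $\{|x_2|\le R_{k-1}\}$. Comparison with $e^{-t/R_{k-1}^2}\cos(x_2/R_{k-1})$ shows that it stays there up to time $t$ with probability at most $2e^{-t/R_{k-1}^2}$.
For $R_{k-1}^4\le t\le R_k^4$ we conclude that
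\[
\|P_{t+1}f\|_{L^\infty}\le\|P_tf\|_{L^1}\le Ce^{-\sqrt t}+Ct^{-\frac1{16D\delta}}.
\]
By \eqref{Ddelta}, $\|P_tf\|_{L^\infty}^{p-1}$ is integrable on $(0,\infty)$. So the solution of $y'=\|P_tf\|_{L^\infty}^{p-1}y^p$ with small $y(0)>0$ is bounded. As in Weissler \cite{W1981}, $y(t)P_tf$ is then a global supersolution.
\end{proof}

\begin{lemma}\label{waveneck}
Let $r_1,\dots,r_{k-1}$ be fixed. If $r_k$ is large enough, then for every choice of the later radii, \eqref{W} with data $(0,\ep_kf)$, $\ep_k=e^{-4r_k/(p-1)}$, has no global-in-time solution.
\end{lemma}

\begin{proof}
We write $r=r_k$ and $\ep=\ep_k$. The constants below may depend on $N,p,D,\delta,f$ and the earlier radii, but not on $r$ or the later radii.
Let $(\omega^2,e_1)$ be the first Dirichlet eigenpair of $\{|x'|<\delta\}$ with $e_1>0$, and put $\phi(x)=\mathbf 1_{(r-2,r-1)}(x_1)e_1(x')$ on $\mathcal T$ and $\phi=0$ elsewhere.

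\emph{Step 1: linear transmission.} By \eqref{symbol}, $v(t)=S(t)f$ is bounded in $H^1$, independently of the domain. For $\re\lambda>0$ its Laplace transform is $\hat v=(\lambda^2+\lambda+L)^{-1}f$. In the $k$-th neck, the function $G(x_1)=\int_{|x'|<\delta}\hat v(x_1,x')e_1(x')\,dx'$ satisfies
\[
G''=\beta^2G,\qquad\beta=\sqrt{\lambda^2+\lambda+\omega^2},\quad\re\beta>0.
\]
Let $J(\lambda)=\int_{R_{k-1}}^{R_{k-1}+1}G\,dx_1$, and let $J_0(\lambda)$ be the same quantity for the domain $\mathcal T\cup\bigcup_{j<k}A_j$. The function $J_0$ is holomorphic, and it is positive for $\lambda>0$, so its zeros are isolated. On the line $\re\lambda=1$ we have $\re\beta\to\frac32$ at infinity. We can therefore fix $\lambda$ with
\[
\re\lambda=1,\qquad\re\beta\le2,\qquad J_0(\lambda)\ne0.
\]
By the finite speed of propagation, the linear solutions in the two domains agree for $t\le r-2$. Thus $|J(\lambda)-J_0(\lambda)|\le Ce^{-r}$, and $|J(\lambda)|\ge c$ for large $r$.
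Since $G$ is a linear combination of $e^{\pm\beta(x_1-r)}$, we obtain
\[
c\le|J(\lambda)|\le Ce^{2r}\int_{r-2}^{r-1}|G|\,dx_1\le Ce^{2r}\int_0^\infty e^{-t}(|v(t)|,\phi)\,dt.
\]
The part $t>3r$ of the last integral is $O(e^{-3r})$. Hence $\int_0^{3r}(|v(t)|,\phi)\,dt\ge2e^{-3r}$ for large $r$.

\emph{Step 2: the source created behind the neck.} Suppose that $u$ is a global-in-time solution. Since $\ep^{p-1}=e^{-4r}$, Duhamel's formula, \eqref{symbol}, Sobolev's inequality and a continuity argument give $\|u(t)-\ep v(t)\|_{H^1}\le Cr\ep e^{-4r}$ for $t\le3r$. So $\int_0^{3r}(|u|,\phi)\,dt\ge\ep e^{-3r}$ for large $r$. By H\"older's inequality,
\[
\int_0^{3r}(|u(s)|^p,\phi)\,ds\ge cr^{1-p}e^{-(3p+4p')r}.
\]
We apply Lemma \ref{transmutation} with $t_0=3r+2$ and keep in $g$ only the part with $s\le3r\le t\le3r+1$. There $H(t,s)\ge ce^{-r}$.
Let $B'$ be the ball of radius $\delta/2$ centered at $(r+\frac32,0)$. The kernel $k_\tau$ dominates the Dirichlet heat kernel of $\mathcal T$, which is a product. By Hopf's lemma in the cross-section, $k_\tau(x,y)\ge c\phi(y)$ for $x\in B'$ and $1\le\tau\le2$.
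Hence \eqref{H} has a global-in-time solution with
\begin{equation}\label{seed}
w_0\ge cr^{1-p}e^{-D_0r}\quad\text{on }B'.
\end{equation}

\emph{Step 3: blow-up in the shell.} The eigenfunction $\varphi_{A_k}$ is radial and superharmonic, and its maximum is at least $cR_k^{-N}$. It is thus a concave function of $\xi=\int_r^{|x|}s^{1-N}ds$, a variable which ranges over an interval of length at most $r^{2-N}\log R_k$. On $B'$, $\xi$ is at distance at least $cr^{1-N}$ from both endpoints. By concavity, $\varphi_{A_k}\ge cr^{-2}R_k^{-N}$ on $B'$.
Since $\lambda_{A_k}\le CR_k^{-2}$, Lemma \ref{Kaplan} and \eqref{seed} give
\[
cr^{-1-p}e^{-D_0r}R_k^{-N}\le(w_0,\varphi_{A_k})\le CR_k^{-\frac2{p-1}}.
\]
As $R_k=e^{Dr}$, this contradicts \eqref{Ddelta} for large $r$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{counter}}}]
Choose $r_1,r_2,\dots$ successively by Lemma \ref{waveneck}, and apply Lemma \ref{heatneck} to the resulting domain.
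\end{proof}

\section{Quadratically decaying potentials}\label{s6}
We work under the hypotheses of Theorem \ref{potential} and put $n=N+2\alpha$ and $d\omega=\psi^2dx$.
The first lemma follows the scheme of \cite[Section 4]{MS2025}. Cut-offs of $\psi$ are used once for the linear problem and once, as in \cite{MP2001}, for the nonlinear one.

\begin{lemma}\label{below}
If $1<p\le p_*$, then \eqref{H} has no nontrivial global-in-time solution.
\end{lemma}

\begin{proof}
Suppose that there is one. By Lemma \ref{return}, $L\ge0$ and $\rho\in L^p(0,\infty)$.

Consider first the case $np\le2$, which includes $n\le0$. Then $\omega(B(0,\sqrt R))\le CR^{1/p}$ for $R\ge1$. Put $\chi_R=\chi(|x|^2/R)$. Since $\Delta\psi=V\psi$,
\[
\|(R^{-1}+L)^{\frac12}(\psi\chi_R)\|_{L^2}^2=\int(R^{-1}\chi_R^2+|\nabla\chi_R|^2)\,d\omega\le CR^{\frac1p-1}.
\]
For large $R$, the Cauchy--Schwarz inequality now gives
\[
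(\varphi,\psi)^2=(\varphi,\psi\chi_R)^2\le CR^{\frac1p-1}((R^{-1}+L)^{-1}\varphi,\varphi)=CR^{\frac1p}\int_0^\infty e^{-s}\rho(Rs)\,ds.
\]
By Minkowski's inequality, the last integral has $L^p(dR)$-norm at most $\|\rho\|_{L^p}\int_0^\infty e^{-s}s^{-1/p}ds<\infty$. It therefore cannot be bounded below by $cR^{-1/p}$, a contradiction.

In the remaining case, $n>0$ and $(N+\alpha)(p-1)+m\le2$. Let $w$ be the bounded solution of Lemma \ref{decay}. Put
\[
\Phi_R=\chi\bigl((|x|^2+t)/R\bigr)^{2p'},\qquad E_R=\{R/2\le|x|^2+t\le R\}.
\]
The interior gradient estimate gives $|\nabla\psi|\le C\lr x^{-1}\psi$. Hence $|\pa_t(\psi\Phi_R)|+|L(\psi\Phi_R)|\le CR^{-1}\psi\Phi_R^{1/p}\mathbf 1_{E_R}$. Testing \eqref{H} against $\psi\Phi_R$ and using H\"older's inequality, we get for large $R$
\[
c+\iint bw^p\psi\Phi_R\,dx\,dt\le CR^{\frac{(N+\alpha)(p-1)+m-2}{2p}}\Bigl(\iint_{E_R}bw^p\psi\Phi_R\,dx\,dt\Bigr)^{\frac1p}.
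\]
The power of $R$ is nonpositive, so $bw^p\psi$ is integrable on $\R^N\times(0,\infty)$. But then the right-hand side tends to zero as $R\to\infty$, which is impossible.
\end{proof}

\begin{lemma}\label{above}
If $p>p_*$, then \eqref{H} has a nontrivial global-in-time solution.
\end{lemma}

\begin{proof}
Now $n>0$, and $\omega(B(x,r))$ is comparable to $r^N(\lr x+r)^{2\alpha}$.
As in \cite{IK2020}, we use a result of Grigor'yan--Saloff-Coste \cite{GS2005}: for $N\ge2$ and $2\alpha>-N$, the measure $\lr x^{2\alpha}dx$ on $\R^N$ satisfies volume doubling and the scale-invariant Poincar\'e inequality. The same is then true of $\omega$. Consequently, the symmetric sub-Markovian kernel $k_t^*(x,y)=k_t(x,y)/(\psi(x)\psi(y))$ obeys
\begin{equation}\label{Gauss}
k_t^*(x,y)\le\frac{Ce^{-c|x-y|^2/t}}{\omega(B(x,\sqrt t))}\le\frac C{\omega\bigl(B(x,\sqrt{t+|x-y|^2})\bigr)}.
\end{equation}
Since $p>p_*$, we can choose $\beta\ge\alpha(p-1)-m$ with $-n<\beta<n(p-1)-2$. Put $\Psi(x,t)=(\lr x^2+t)^{-n/2}$ and $F=\lr x^\beta\Psi^p$. Then $b\psi^{p-1}\Psi^p\le CF$, and $\iint F\,d\omega\,dt<\infty$.

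We claim that
\begin{equation}\label{closing}
\int_0^t\int k_{t-s}^*(x,y)F(y,s)\,d\omega(y)\,ds\le C\Psi(x,t).
\end{equation}
Let $r^2=\lr x^2+t$. On the set $\{|x-y|^2+t-s\ge r^2/16\}$, \eqref{Gauss} gives $k_{t-s}^*\le Cr^{-n}$, so this set contributes at most $Cr^{-n}$.
On its complement, $\lr y\le2r$ and $F(y,s)\le Cr^{-np}\lr y^\beta$. If $\beta\ge0$, the complement contributes at most $Cr^{2+\beta-np}\le Cr^{-n}$.
If $\beta<0$, splitting at $|y|=\sqrt\tau$ and using \eqref{Gauss} with $x$ and $y$ interchanged gives $\int k_\tau^*(x,y)\lr y^\beta d\omega(y)\le C(1+\tau)^{\beta/2}$. The contribution is then at most
\[
Cr^{-np}\int_0^{r^2}(1+\tau)^{\frac\beta2}\,d\tau\le Cr^{-n}.
\]
This proves \eqref{closing}.

The function $\psi^{-1}P_t\varphi$ is bounded, and \eqref{Gauss} shows that it is at most $C\Psi$. Hence $\ep\psi\Psi$ is a supersolution to \eqref{H} for the datum $c\ep\varphi$, provided that $c$ and $\ep$ are small.
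\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{potential}}}]
Lemma \ref{rate} gives $\Lambda=0$. The two assertions follow from Theorem \ref{main} together with Lemmas \ref{below} and \ref{above}, respectively.
\end{proof}

\end{document}
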